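# A short proof of the Lubetzky–Sudakov–Vu theorem on random lifts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lubetzky, Sudakov and Vu proved that a random lift of a Ramanujan graph is nearly Ramanujan. We give a short, elementary and self-contained proof of their main theorem, in a stronger form. If the base graph has maximum degree $d$ and at most $n$ vertices, and $n\ge 10^6$, then with probability at least $1-n^{-100}$ every new eigenvalue of its random $n$-lift has absolute value at most $4000\sqrt d$. The key step is a coupling that compares the centred adjacency matrix of the lift with a randomly signed one. After that, a crude count of walks is enough.

## 1. Introduction

Let $G$ be a simple graph on $m$ vertices with maximum degree $d\ge1$. Orient its edges arbitrarily, and for each edge $uv$ choose an independent uniform permutation $\pi_{uv}$ of $[n]$. The *random $n$-lift* $H$ has vertex set $[n]\times V(G)$ and the edges $\{(i,u),(\pi_{uv}(i),v)\}$.

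The adjacency matrix $A_H$ preserves the space of functions that are constant on each fibre $[n]\times\{u\}$, and acts there as $A_G$. Its eigenvalues on the orthogonal complement are the *new* eigenvalues. Put
$$B=A_H-\mathbb E A_H .$$
This matrix vanishes on the first space and agrees with $A_H$ on the second. So the operator norm $\|B\|$ is the largest absolute value of a new eigenvalue.

We reprove the following result.

**Theorem A** (Lubetzky, Sudakov and Vu [13]). *Let $G$ be $d$-regular, $d\geq 3$, with all nontrivial eigenvalues at most $\lambda$ in absolute value, and let $\rho=2\sqrt{d-1}$. For an explicit absolute constant $C$, every nontrivial eigenvalue of $H$ is at most $C\max(\lambda,\rho)\log\rho$ in absolute value, except with probability $O(n^{-100})$. The graph $G$ may depend on $n$, provided that $n\ge m^{3/2}$.*

### Previous results

Theorem A followed bounds of $O(d^{3/4})$ by Friedman [8] and $O(d^{2/3})$ by Linial and Puder [12] on the new eigenvalues. Its original proof uses the Kahn–Szemerédi method [9]. Heavy pairs are handled by two levels of dyadic decomposition, and light pairs by an $\varepsilon$-net and Freedman's martingale inequality.

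Stronger bounds are now known for a fixed base graph as $n\to\infty$.

- Addario-Berry and Griffiths [1] proved $\|B\|\le 430656\sqrt d$ with probability at least $1-n^{-2\sqrt d}$. They reduce to dyadic vectors and then run a delicate union bound over patterns of edge counts.
- Puder [16] proved $\|B\|\le\rho+O(1)$ with high probability for regular $G$, using the theory of word maps.
- The sharp bound $\rho+o(1)$ was proved for regular $G$ by Friedman and Kohler [10] and by Bordenave [4]. Bordenave and Collins [5] proved it for all $G$, with $\rho$ the spectral radius of the universal cover. These trace arguments must treat small dense subgraphs, called tangles, separately.
- Chen, Garza-Vargas, Tropp and van Handel [7] gave the shortest route to the sharp bound that I know. It uses the rationality of expected traces in $1/n$, the Markov brothers' inequalities, an extension to smooth test functions, and a bound on the support of a distribution.

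There are also short proofs of bounds valid for all $m$ and $n$. Oliveira [15] obtained $O(\sqrt{d\log (mn)})$, and Bandeira and Ding [2] obtained $\mathbb E\|B\|=O(\sqrt d+\sqrt{\log (mn)})$. These bounds diverge as $n\to\infty$ with $d$ fixed, so they do not imply Theorem A.

### What is new

The contribution of this note is a much simpler proof. It gives the following explicit estimate, which assumes neither regularity nor expansion of $G$.

**Theorem 1.** *Let $G$ be any simple graph with $m$ vertices and maximum degree $d\ge1$, and let $n\ge4$. For every integer $k$ with $1\le k\le\sqrt n$,*
$$\mathbb P\left(\|B\|\ge \frac{68\,k}{\ln n}\sqrt d\right)\le 2mn^2e^{-2k}.$$
*In particular, if $n\ge\max(m,10^6)$, then $\|B\|\le4000\sqrt d$ with probability at least $1-n^{-100}$.*

**Theorem 1 implies Theorem A.** A nontrivial eigenvalue of $H$ is either a nontrivial eigenvalue of $G$ or a new eigenvalue. Since $\rho\ge\sqrt d$ and $\log\rho\ge1$, we have
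$$\max(\lambda,4000\sqrt d)\le4000\max(\lambda,\rho)\log\rho .$$
This gives Theorem A with $C=4000$, uniformly in the larger range $n\ge m$. The values $n<10^6$ are absorbed by the constant in $O(n^{-100})$. ∎

For fixed $G$, the order $\sqrt d$ is due to [1], and our argument does not recover the sharp constant of [4, 5, 7, 10]. Its advantage is that it needs only counting, Jensen's inequality and Markov's inequality for a nonnegative random variable. It has no nets, dyadic decompositions, concentration inequalities, removal of tangles or expansions in $1/n$.

The step that makes this possible is the coupling in Lemma 2, which to my knowledge is new. The ideas around it are known. Symmetrization through Jensen's inequality is standard for independent random variables. Random signings entered the study of lifts with Bilu and Linial [3], and Mohanty, O'Donnell and Paredes [14] emphasized how much they simplify the trace method. Lemma 3 is the usual count of walks in a tree. Lemma 4 encodes walks in the manner of Füredi and Komlós [11] and Broder and Shamir [6].

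## 2. The proof

A walk $(x_0,\dots,x_r)$ is *even* if it is closed and traverses every undirected edge an even number of times. It is *nonbacktracking* if $x_{t+1}\ne x_{t-1}$ for $0<t<r$. Let

- $W_k$ be the number of even walks of length $2k$ in $H$;
- $N_\ell$ be the number of even nonbacktracking walks of length $2\ell$ in $H$, so that $N_0=mn$.

### Step 1. Replace centring by random signs

Give the edges of $H$ independent random signs. In each matching, keep the positive edges and rematch the endpoints of the negative ones at random. The result is a randomly signed random lift, and its conditional expectation given $H$ is a multiple of $B$.

**Lemma 2.** *For $n\ge4$ and $k\ge1$, we have $\mathbb E\|B\|^{2k}\le 9^k\,\mathbb E W_k$.*

*Proof.* Choose independent uniform signs $\varepsilon_1,\dots,\varepsilon_n\in\{\pm1\}$. Let $\sigma$ fix every $i$ with $\varepsilon_i=1$ and permute the other indices uniformly at random. Define the $n\times n$ matrix
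$$M(i,j)=\varepsilon_i\,\mathbf 1\{\sigma(i)=j\}.$$
By symmetry, the diagonal entries of $\mathbb EM$ are all equal, and so are its off-diagonal entries. Its rows sum to $\mathbb E\varepsilon_i=0$. Hence, with $J$ the all-ones matrix,
$$\mathbb EM=c\,(I-J/n)$$
for some number $c$. A uniform permutation of a nonempty set has one fixed point on average. Taking traces therefore gives $c(n-1)\ge n/2-1$, and so $c\ge1/3$.

For each oriented edge $uv$ of $G$, take a copy $(\varepsilon^{uv},\sigma_{uv},M_{uv})$ of this construction, independent of the other copies and of $H$. Let $P_{uv}(i,j)=\mathbf 1\{\pi_{uv}(i)=j\}$. Let $S$ be the symmetric matrix whose $(u,v)$ block is $M_{uv}P_{uv}$ for each oriented edge $uv$, with zero blocks at non-edges.

The $(u,v)$ block of $B$ is $P_{uv}-J/n=(I-J/n)P_{uv}$. Hence $\mathbb E[S\mid H]=cB$, and Jensen's inequality gives
$$c^{2k}\,\mathbb E\|B\|^{2k}\le\mathbb E\|S\|^{2k}\le\mathbb E\operatorname{tr}S^{2k}.$$

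The matrix $S$ is the adjacency matrix of the lift $H'$ defined by the permutations $\pi_{uv}\circ\sigma_{uv}$, with the sign $\varepsilon^{uv}_i$ on the edge from $(i,u)$ to the fibre of $v$. Conditionally on all the $\varepsilon^{uv}$ and $\sigma_{uv}$, these permutations are independent and uniform. So $H'$ has the same law as $H$ and is independent of the signs.

Expand $\operatorname{tr}S^{2k}$ as a sum over the closed walks of length $2k$ in $H'$, and average over the signs. An even walk contributes $1$ and every other walk contributes $0$. Thus $\mathbb E\operatorname{tr}S^{2k}=\mathbb EW_k$. ∎

### Step 2. Erase backtracking

**Lemma 3.** *For every lift $H$,*
$$W_k\le\sum_{\ell=0}^k\binom{2k}{k-\ell}d^{\,k-\ell}N_\ell .$$

*Proof.* Fix a vertex $x$ of $H$, and let $T$ be the universal covering tree rooted at $x$. Its vertices are the nonbacktracking walks from $x$, two being adjacent when one extends the other by a step. Its degrees are at most $d$. Walks in $H$ from $x$ correspond bijectively to walks in $T$ from the root.

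Take an even walk of length $2k$ from $x$. The corresponding walk in $T$ ends at a vertex $y$ at some even distance $2\ell\le 2k$ from the root. It crosses each edge of the path from the root to $y$ an odd number of times, and every other edge of $T$ an even number of times. Therefore $y$, viewed as a nonbacktracking walk in $H$, is also even.

Now fix $y$. In a walk of length $2k$ from the root to $y$, exactly $k-\ell$ steps increase the distance to $y$. Each of these has at most $d$ choices. Every other step decreases the distance and is forced. So there are at most $\binom{2k}{k-\ell}d^{k-\ell}$ such walks. Sum over $x$ and $y$. ∎

### Step 3. Count even nonbacktracking walks

**Lemma 4.** *For $k\ge 1$ and $0\le\ell\le k\le n/2$,*
$$\mathbb EN_\ell\le mn\,(2d)^\ell\sum_{s=0}^k(2s+2)^{2k}\Big(\frac kn\Big)^s .$$

*Proof.* The case $\ell=0$ is clear, so let $\ell\ge1$. Let $K$ be the graph of all possible edges of $H$: it joins $(i,u)$ to $(j,v)$ whenever $u$ and $v$ are adjacent in $G$. Its degrees are at most $dn$.

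A uniform permutation takes $r\le n/2$ prescribed values with probability at most $(n-r)!/n!\le(2/n)^r$. By independence of the $\pi_{uv}$, any $r\le n/2$ distinct edges of $K$ all belong to $H$ with probability at most $(2/n)^r$.

Consider an even nonbacktracking walk of length $2\ell$ in $K$, starting at $x$. Call a step

- *fresh* if it reaches a vertex not visited before;
- *closing* if it uses a new edge to reach a vertex visited before;
- *old* if it uses an edge traversed before.

Suppose there are $f$ fresh steps and $s$ closing steps. The graph $\Gamma$ traced by the walk then has $f+1$ vertices and $f+s$ edges. Each edge is used at least twice, so $f+s\le\ell$. Also,
$$\sum_{z\in V(\Gamma)}(\deg_\Gamma z-2)=2s-2 .$$
The walk is closed and nonbacktracking, so every term with $z\neq x$ is nonnegative. The term with $z=x$ is at least $-1$. It follows that $s\ge1$ and that **every degree in $\Gamma$ is at most $2s+1$**. In particular, $\Gamma$ has $f+1\le\ell\le k$ vertices.

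An old step cannot use the edge just traversed, so it chooses among at most $2s$ previously used edges at the current vertex. Number these edges in order of first use. Record the walk as a word of length $2\ell$ in the alphabet $\{\mathsf F,\mathsf C,1,\dots,2s\}$, writing $\mathsf F$ for a fresh step, $\mathsf C$ for a closing step, and the number of the chosen edge for an old step. For each $s$, at most $(2s+2)^{2k}$ words occur.

Given $x$ and the word, the walk is determined by the destinations of its fresh and closing steps. A fresh step has at most $dn$ possible destinations, and a closing step has at most $k$. The expected number of these walks that lie in $H$ is therefore at most
$$(dn)^f\,k^s\Big(\frac2n\Big)^{f+s}\le(2d)^{f+s}\Big(\frac kn\Big)^s\le(2d)^\ell\Big(\frac kn\Big)^s .$$
Sum over the words, over $1\le s\le k$, and over the $mn$ choices of $x$. ∎

### Proof of Theorem 1

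We have $k\le\sqrt n\le n/2$ and $k/n\le n^{-1/2}$. Combine Lemmas 2, 3 and 4, using $\sum_\ell\binom{2k}{k-\ell}\le4^k$:
$$\mathbb E\|B\|^{2k}\le 9^k\,4^k\,(2d)^k\,mn\sum_{s=0}^k(2s+2)^{2k}n^{-s/2}
= mn\,(288d)^k\sum_{s=0}^k(s+1)^{2k}n^{-s/2}.$$

Put $a=4k/\ln n$. The inequality $z\le e^{z-1}$, applied at $z=(s+1)/a$, gives
$$(s+1)^{2k}\le (a/e)^{2k}\,n^{(s+1)/2}.$$
So the last sum is at most $(k+1)\sqrt n\,(a/e)^{2k}\le2n\,(a/e)^{2k}$. Since $288<17^2$,
$$\mathbb E\|B\|^{2k}\le 2mn^2e^{-2k}\,\big(17a\sqrt d\big)^{2k}.$$
Markov's inequality now gives the first assertion.

For the second, take $k=\lceil52\ln n\rceil$. For $n\ge10^6$ we have $k\le53\ln n\le\sqrt n$. The threshold is then at most $68\cdot53\sqrt d<4000\sqrt d$. As $m\le n$, the failure probability is at most $2n^3\cdot n^{-104}\le n^{-100}$. ∎

## 3. Remarks

**The order $\sqrt d$ is optimal.** A row of $B$ indexed by a vertex of degree $d$ has squared length $d(1-1/n)$. Hence $\|B\|\ge\sqrt{d(1-1/n)}$ for every lift.

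**Larger base graphs.** Fix $\alpha,\beta>0$ and take $k=\lceil\frac12(\alpha+\beta+3)\ln n\rceil$ in Theorem 1. For all large $n$, and uniformly over base graphs with $m\le n^\alpha$, this gives $\|B\|\le34(\alpha+\beta+4)\sqrt d$ with probability at least $1-n^{-\beta}$.

**Why the usual difficulties disappear.** The trace method for random lifts normally meets two obstacles. The first is that the entries of a permutation matrix are dependent, so walks that use an edge only once still contribute to $\mathbb E\operatorname{tr}B^{2k}$. Lemma 2 removes these walks at the cost of a factor $3$ in the norm. The second is the presence of tangles. In Lemma 4, walks that trace a graph with $s$ independent cycles carry a factor $(2s+2)^{2k}$, which is only $n^{O(\log(2s+2))}$ when $k=O(\log n)$. The factor $(k/n)^s$ outweighs it once $s$ exceeds a constant, so tangles affect only the constant in front of $\sqrt d$.
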